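\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\def\tH{\tilde H}
\def\ii{\mathrm{i}}

\begin{document}

\title{Capacity and Commuting Operators: Exact statistics of the mutual information for correlated Rician MIMO channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simon, Moustakas and Marinelli expressed the moment generating function of the mutual information of a doubly correlated MIMO channel as a determinant, provided the channel has zero mean. We remove this hypothesis. For a mean of any rank and orientation, the generating function is an explicit positive mixture of determinants of size $\min(n_t,n_r)$. The weights have an exact Poisson tail, and the first term is the zero-mean result. For the ergodic capacity we sum the mixture and obtain a single real integral of elementary matrix functions. We then ask whether the generating function itself has an efficient closed form, and find that in general it has none unless $\mathrm{FP}=\#\mathrm P$. Evaluating it is $\#\mathrm P$-hard for a rank-one mean with correlations at both ends, and for a general mean with correlations at one end. Its values at positive integers are computable in polynomial time for zero mean, for uncorrelated antennas, and for a mean of bounded rank with correlations at one end.
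\end{abstract}

\begin{IEEEkeywords}
Capacity, MIMO, Rician Fading, Non-central Wishart Matrices, Gaudin Model, Computational Complexity.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{multi-antenna} link typically has a line-of-sight component as well as correlations between its antennas. The exact theory of the mutual information has largely treated these two effects separately. Using character expansions, Simon, Moustakas and Marinelli \cite{SMM} found the moment generating function and the ergodic capacity for zero-mean channels correlated at both ends. Other treatments of that case are \cite{KS,Shin,GTP}. For a non-zero mean without correlations, determinant formulas appear in \cite{KA,SMM}.

Much less is known when both effects are present, because the answer then depends on the orientation of the mean relative to the correlation matrices. With correlations at one end, \cite{RVA} expressed eigenvalue densities through invariant polynomials of matrix arguments, and \cite{DM} obtained extreme eigenvalue distributions in special cases. With correlations at both ends, there are bounds \cite{MC} and large-array asymptotics \cite{Tar,Dum}. Recent work on general covariances \cite{Zhu} is also asymptotic. The closest exact result known to us is due to Grela and Guhr \cite{GG}. They used supersymmetry to write an averaged ratio of two determinants as a twofold integral, for square matrices with a mean and two-sided correlations. The diagonal blocks of their determinants are tied to the correlation matrices, and their aim is the density of complex eigenvalues.

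In this paper we calculate the moment generating function (Theorem~\ref{th:mgf}) and the ergodic capacity (Theorem~\ref{th:erg}) for an arbitrary mean and arbitrary positive definite correlations at both ends. The generating function comes out as a series of determinants, whereas one would like a single determinant as in \cite{SMM}. Theorem~\ref{th:hard} shows that any such efficiently computable formula would let one compute permanents in polynomial time, even if the mean has rank one.

In place of characters we use the eigenvectors of a family of commuting differential operators. These operators are known: they generate the integrals of motion of the Gaudin model \cite{Tal}, in the determinantal form of Mukhin, Tarasov and Varchenko \cite{MTV}. Related determinant identities for that model appear in \cite{ALTZ}. The observation on which our results rest is that each eigenvector gives rise to a determinantal eigenvalue distribution.

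\subsection{Outline}

Section~\ref{sec:def} fixes the notation and the model, and Section~\ref{sec:ops} collects three lemmas on the operators. Section~\ref{sec:joint} derives a joint eigenvalue distribution, from which Sections~\ref{sec:mgf} and~\ref{sec:erg} obtain the generating function and the ergodic capacity. Section~\ref{sec:hard} treats computational complexity. The appendices contain the proofs of the lemmas and of the tractable cases.

\section{Definitions}\label{sec:def}

\subsection{Notation}

A scalar added to a matrix stands for that multiple of the identity, and $\adj$ denotes the adjugate. We write $\Delta(x)=\prod_{i>j}(x_i-x_j)$ and $d\gamma(u)=e^{-|u|^2}d^2u/\pi$. Contours are counterclockwise, and \emph{the symbol $\oint$ includes the factor $1/(2\pi\ii)$}. We will often use Andr\'eief's identity for $k\times k$ determinants,
\[
\frac1{k!}\int\det[f_i(u_j)]\det[g_i(u_j)]\,du=\det\Big[\int f_ig_j\Big].
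\]

\subsection{System Model}

The channel is the $n\times m$ matrix
\begin{equation}
G=G_0+R^{1/2}WT^{1/2}.
\end{equation}
Here $W$ has independent entries of law $\gamma$, the matrices $R,T$ are positive definite, and $G_0$ is arbitrary. Input and noise covariances are absorbed into these matrices. The mutual information and its generating function are
\begin{equation}
I=\log\det(1+GG^\dagger),\qquad g(z)=E[e^{zI}].
\end{equation}
Since $G$ and $G^\dagger$ give the same $I$, we take $n\le m$ in Sections~\ref{sec:joint}--\ref{sec:erg}. Put
\begin{gather*}
r=R^{-1},\quad t=T^{-1},\quad \chi(x)=\det(x-r),\quad\psi(y)=\det(y-t),\\
A=R^{-1/2}G_0T^{-1/2},\quad K=\Tr AA^\dagger,\quad X(H)=r+HTH^\dagger .
\end{gather*}
The eigenvalues of $r$ and $t$ are $r_i$ and $t_j$, and they need not be distinct. With this notation,
\begin{equation}\label{eq:IX}
I=\log\det X(A+W)-\log\det r .
\end{equation}

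\section{Results on Commuting Operators}\label{sec:ops}

\subsubsection{Symbols}
Consider polynomials in the entries of an $n\times m$ matrix $H$, with inner product $\langle P,Q\rangle=E[\overline{P(W)}Q(W)]$. The adjoint of multiplication by $H_{ij}$ is $\partial/\partial H_{ij}$.

Let $\tH$ be an independent $m\times n$ matrix variable. Let $\sigma(H,\tH)$ be a power series whose monomials have equal degree in $H$ and $\tH$. The operator $\Op[\sigma]$ with \emph{symbol} $\sigma$ is obtained by replacing $\tH_{ji}$ with $\partial/\partial H_{ij}$, all derivatives standing on the right. It preserves degree, and only finitely many of its terms act on a given polynomial. The following standard rules can be checked on monomials; in the last one $\sigma$ is a polynomial.
\begin{align}
\Op[\sigma]\,e^{\Tr\tH H}&=\sigma(H,\tH)\,e^{\Tr\tH H},\label{eq:sym}\\
\Op[\sigma_1]\Op[\sigma_2]&=\Op\big[\sigma_1(H,\tH+\partial_{H'}^T)\,\sigma_2(H',\tH)|_{H'=H}\big],\label{eq:prod}\\
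E\big[\overline{P(W)}\sigma(W,W^\dagger)Q(W)\big]&=\big\langle P,\Op[E\,\sigma(H+W,\tH+W^\dagger)]\,Q\big\rangle.\label{eq:toep}
\end{align}

\subsubsection{The Determinant and its Reciprocal}
Define
\[
M(x,y)=\begin{pmatrix}x-r&H\\-\tH&y-t\end{pmatrix},\qquad X_y=r+H(t-y)^{-1}\tH,
\]
and $d(x,y)=\det M(x,y)=\psi(y)\det(x-X_y)$. Our two operators are
\begin{equation}
D(x,y)=\Op[d(x,y)]=\sum_{c=0}^nx^cD_c(y),\qquad F(x,y)=\Op[1/d(x,y)].
\end{equation}
Note that $D_n=\psi$. The reciprocal is expanded in powers of $H$ and $\tH$ from
\begin{equation}\label{eq:recip}
1/d=\big[\chi(x)\psi(y)\det\big(1+(x-r)^{-1}H(y-t)^{-1}\tH\big)\big]^{-1}.
\end{equation}

The commutativity in the first lemma is known \cite{Tal,MTV}. Appendix~\ref{app:1} proves both of its statements together.

\begin{lemma}[Products of Determinants]\label{l:1}
For arbitrary complex square matrices $r,t$, the operators $D(x,y)$ commute with each other. For every $k\geq 1$,
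\begin{equation}\label{eq:l1}
\Op\Big[E\prod_{l=1}^kd(x_l,0;H+W,\tH+W^\dagger)\Big]
=\frac1{\Delta(x)}\det\Big[\int u^{j-1}e^{x_i\bar u}D(u,\bar u)\,d\gamma(u)\Big]_{i,j=1}^k .
\end{equation}
\end{lemma}

The next two lemmas are proved in Appendix~\ref{app:2}. Identity (\ref{eq:inv}) is in the spirit of the quantum MacMahon theorem \cite{GLZ}.

\begin{lemma}[Inversion]\label{l:2}
Let $d_i=d(x_i,y_i)$ and $S_i=(x_i-X_{y_i})^{-1}$. The symbol of $D(x_1,y_1)F(x_2,y_2)$ is
\begin{equation}\label{eq:Omega}
\Omega=\frac{d_1}{d_2}\Big(1-\Tr\big[S_1H(t-y_1)^{-1}(t-y_2)^{-1}\tH S_2\big]\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:inv}
\sum_c(x+\partial_y)^c\big[D_c(y)F(x,y)\big]=1 .
\end{equation}
\end{lemma}

\begin{lemma}[Common Eigenbasis]\label{l:3}
For Hermitian $r,t$ there is an orthonormal basis of homogeneous polynomials $P_\alpha$ such that
\[
D(x,y)P_\alpha=D_\alpha(x,y)P_\alpha,\qquad F(x,y)P_\alpha=F_\alpha(x,y)P_\alpha .
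\]
\end{lemma}

We write $D_\alpha=\sum_cx^cD_{\alpha,c}(y)$. By (\ref{eq:recip}), $F_\alpha$ equals $1/(\chi\psi)$ plus finitely many products $a(x)b(y)$ of rational functions. For each product there is a $p$, with $1\le p\le\deg P_\alpha$, such that
\begin{equation}\label{eq:ab}
\begin{gathered}
a(x)=O(x^{-n-p}),\text{ with poles only at the $r_i$, of order at most $n+p$;}\\
b(y)=O(y^{-m-p}),\text{ with poles only at the $t_j$.}
\end{gathered}
\end{equation}
The term $1/(\chi\psi)$ satisfies (\ref{eq:ab}) with $p=0$.

\section{Calculation of the Joint Distribution of Eigenvalues of $X$}\label{sec:joint}

We first find the law of the unordered eigenvalues $\lambda_1,\dots,\lambda_n$ of $X(W)$ when the law of $W$ is weighted by $|P_\alpha(W)|^2$. Afterwards we restore the mean.

{\bf Step 1: Moments}. Since $\int u^be^{x\bar u}d\gamma=x^b$, the entries of the determinant in (\ref{eq:l1}) act on $P_\alpha$ as $\psi(0)q_{j-1}(x_i)$, where
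\[
q_a(x)=\frac1{\psi(0)}\sum_cD_{\alpha,c}(\partial_x)\,x^{a+c}.
\]
This polynomial is monic of degree $n+a$. Also $d(x,0;W,W^\dagger)=\psi(0)\det(x-X(W))$. Hence (\ref{eq:toep}) and Lemma~\ref{l:1} give
\begin{equation}\label{eq:mom}
E\Big[\overline{P_\beta(W)}P_\alpha(W)\prod_{l=1}^k\det(x_l-X(W))\Big]=\delta_{\alpha\beta}\frac{\det[q_{j-1}(x_i)]}{\Delta(x)} .
\end{equation}

{\bf Step 2: Construction of weights}. For $j=1,\dots,n$ and $s<\min_l t_l$ let
\begin{equation}\label{eq:u}
u_j(s)=\psi(0)\oint x^{n-j}e^{sx}F_\alpha(x,s)\,dx,
\end{equation}
with the contour enclosing all $r_i$. By (\ref{eq:ab}), the residue at $r_i$ is $e^{sr_i}$ times a rational function of $s$. This function has poles only at the $t_l$. It is $O(s^{n-1-m})$, so it vanishes at infinity. Partial fractions therefore give
\[
u_j(s)=\int e^{s\lambda}w_j(\lambda)\,d\lambda,
\]
where $w_j$ is a finite combination of functions $1_{\lambda>r_i}(\lambda-r_i)^be^{-t_l\lambda}$ with integers $b\ge0$.

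Let $\mathcal Lu=\sum_c\partial_s^c[D_{\alpha,c}(s)u(s)]$. By (\ref{eq:inv}),
\[
\mathcal Lu_j=\psi(0)\oint x^{n-j}e^{sx}dx=0.
\]
On the other hand, $\mathcal Le^{s\lambda}=\psi(0)\sum_aq_a(\lambda)s^a/a!$. Comparing Taylor coefficients at $s=0$,
\begin{equation}\label{eq:ann}
\int q_a(\lambda)w_j(\lambda)\,d\lambda=0\qquad(a\ge0).
\end{equation}
Next, $\int\lambda^{i-1}w_j\,d\lambda=\psi(0)\oint x^{n-j}(x+\partial_s)^{i-1}F_\alpha(x,s)|_{s=0}\,dx$. Since $F_\alpha=x^{-n}/\psi(s)+O(x^{-n-1})$, this equals $0$ for $i<j$ and $1$ for $i=j$. Thus
\begin{equation}\label{eq:tri}
\det\Big[\int\lambda^{i-1}w_j\,d\lambda\Big]_{i,j=1}^n=1 .
\end{equation}

{\bf Step 3: Identification of the density}. Define
\begin{equation}\label{eq:rho}
\rho_\alpha(\lambda)=\frac1{n!}\Delta(\lambda)\det[w_j(\lambda_i)].
\end{equation}
The product $\Delta(\lambda)\Delta(x)\prod_{l,i}(x_l-\lambda_i)$ is the Vandermonde determinant of $(\lambda_1,\dots,\lambda_n,x_1,\dots,x_k)$. Write it in the monic basis $1,\lambda,\dots,\lambda^{n-1},q_0,\dots,q_{k-1}$ and integrate against $\det[w_j(\lambda_i)]/n!$. By (\ref{eq:ann}) the resulting matrix is block triangular, and (\ref{eq:tri}) gives
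\[
\int\rho_\alpha(\lambda)\prod_{l,i}(x_l-\lambda_i)\,d\lambda=\frac{\det[q_{j-1}(x_i)]}{\Delta(x)} .
\]
This agrees with (\ref{eq:mom}) for $\beta=\alpha$. As $k$ varies, the coefficients of $\prod_{l,i}(x_l-\lambda_i)$ span all symmetric polynomials in $\lambda$. Both measures are symmetric and have exponential tails, so they are determined by these moments. Hence $\rho_\alpha$ is the eigenvalue density under the weight $|P_\alpha|^2$, and in particular $\rho_\alpha\ge0$. The same argument shows that for $\beta\ne\alpha$ the weight $\overline{P_\beta}P_\alpha$ induces the zero measure on the eigenvalues.

{\bf Step 4: Restoring the mean}. The density of $A+W$ relative to that of $W$ is $e^{-K}|e^{\Tr A^\dagger W}|^2$. Because $\langle P_\alpha,e^{\Tr A^\dagger H}\rangle=\overline{P_\alpha(A)}$, we have the $L^2$ expansion
\begin{equation}\label{eq:coh}
e^{\Tr A^\dagger H}=\sum_\alpha\overline{P_\alpha(A)}P_\alpha(H).
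\end{equation}
The cross terms drop out by Step 3. The eigenvalues of $X(A+W)$ therefore have the density
\begin{equation}\label{eq:mix}
\sum_\alpha\pi_\alpha\rho_\alpha(\lambda),\qquad\pi_\alpha=e^{-K}|P_\alpha(A)|^2 .
\end{equation}
The part of (\ref{eq:coh}) of degree $p$ has squared norm $K^p/p!$, so
\begin{equation}\label{eq:pois}
\sum_{\deg P_\alpha=p}\pi_\alpha=e^{-K}K^p/p! .
\end{equation}

\section{Moment Generating Function for Arbitrary Mean and Correlations}\label{sec:mgf}

By (\ref{eq:IX}), (\ref{eq:mix}) and Andr\'eief's identity,
\[
g(z)=(\det R)^z\sum_\alpha\pi_\alpha\det\Big[\int\lambda^{z+i-1}w_j(\lambda)\,d\lambda\Big].
\]
The mixture is positive, so the series is dominated by that of $g(\operatorname{Re}z)<\infty$.

To evaluate the entries, take contours in the right half-plane, around the $r_i$ for $x$ and around the $t_l$ for $y$. For $s\le0$ we have $F_\alpha(x,s)=\oint F_\alpha(x,y)\,dy/(s-y)$. Thus (\ref{eq:u}) says that
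\[
\int fw_j\,d\lambda=-\psi(0)\oint\!\!\oint x^{n-j}F_\alpha(x,y)\int_0^\infty f(x+v)e^{-yv}dv\,dx\,dy
\]
for $f(\lambda)=e^{s\lambda}$. Superposing exponentials extends this to $f(\lambda)=\lambda^\zeta$ with $\operatorname{Re}\zeta<0$. Both sides are entire in $\zeta$, so it holds for all $\zeta$. The inner integral is then an incomplete Gamma function. Finally, $I\ge0$ under every $\rho_\alpha$, so (\ref{eq:pois}) bounds the tail of the series. We have proved the following.

\begin{theorem}\label{th:mgf}
For all $G_0$, all positive definite $R,T$ and all complex $z$,
\begin{equation}\label{eq:main}
g(z)=(\det R)^z\sum_\alpha e^{-K}|P_\alpha(A)|^2\,\det\big[L^\alpha_{ij}(z)\big]_{i,j=1}^n,
\end{equation}
where
\begin{equation}
L^\alpha_{ij}(z)=-\psi(0)\oint\!\!\oint x^{n-j}y^{-z-i}e^{xy}\,\Gamma(z+i,xy)\,F_\alpha(x,y)\,dx\,dy
\end{equation}
is a finite sum of residues. The series converges absolutely. If only the terms with $\deg P_\alpha\le p$ are kept, the error is at most $e^{-K}\sum_{l>p}K^l/l!$, uniformly in $\operatorname{Re}z\le0$. The same bound holds for any outage probability computed from (\ref{eq:mix}).
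\end{theorem}

For $G_0=0$ only $P_\alpha=1$ contributes, with $F_\alpha=1/(\chi\psi)$. This leaves a single determinant for the channels treated in \cite{SMM}. In bases where $r$ and $t$ are diagonal, the terms of degree one are
\[
P_\alpha=H_{ij},\qquad\pi_\alpha=e^{-K}|A_{ij}|^2,\qquad F_\alpha=\frac1{\chi(x)\psi(y)}\Big(1-\frac1{(x-r_i)(y-t_j)}\Big).
\]
Degree $p$ requires diagonalizing commuting Hermitian matrices of size $\binom{nm+p-1}p$. These matrices depend on neither $z$ nor $G_0$.

The Kronecker form of the covariance can also be dropped. Any circularly symmetric Gaussian fading matrix with nonsingular covariance can be written as $G'+\sqrt\epsilon\,W$ for small $\epsilon>0$, with $G'$ Gaussian and independent of $W$. Conditioning on $G'$ shows that (\ref{eq:main}) holds with $R=\epsilon$, $T=1$ and the weights $\pi_\alpha$ averaged over the mean $G_0+G'$.

\section{Ergodic Capacity for Arbitrary Mean and Correlations}\label{sec:erg}

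For the ergodic capacity the sum over $\alpha$ can be carried out. Let $h(s)=E\Tr e^{sX(A+W)}$. Since $X\ge r$, Frullani's integral and Tonelli's theorem turn (\ref{eq:IX}) into
\begin{equation}\label{eq:frul}
E[I]=\int_0^\infty\big(\Tr e^{-sr}-h(-s)\big)\frac{ds}s .
\end{equation}
For $s<0$ we have $h=\sum_\alpha\pi_\alpha h_\alpha$, where $h_\alpha(s)=\int\rho_\alpha\sum_ie^{s\lambda_i}\,d\lambda$.

{\bf Step 1: A single term}. The operator $\mathcal L$ has order $n$ and leading coefficient $\psi(s)$. By (\ref{eq:tri}) the $u_j$ span its kernel. Let $v_0,\dots,v_{n-1}$ be the basis of the kernel with $v_j^{(l)}(0)=\delta_{jl}$ for $l<n$. Andr\'eief's identity gives
\[
\int\rho_\alpha\prod_i(1+\epsilon e^{s\lambda_i})\,d\lambda=\det[\delta_{jl}+\epsilon v_j^{(l)}(s)],\qquad\text{so}\qquad h_\alpha=\sum_jv_j^{(j)}.
\]

As in Step 2 of Section~\ref{sec:joint}, the function $\oint e^{(s-\sigma)x}F_\alpha(x,s)\,dx$ is annihilated by $\mathcal L$. At $s=\sigma$ its derivatives of order below $n-1$ vanish, and the next one equals $1/\psi(\sigma)$. For $s>\sigma$ it is therefore the causal Green function of $\mathcal L$.

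If $\mathcal Lv=0$, then $\mathcal L(1_{s>0}v)=\sum_c\sum_{i<c}(D_{\alpha,c}v)^{(i)}(0)\,\delta^{(c-1-i)}$. Applying the Green function,
\[
v(s)=\sum_c\sum_{i<c}(D_{\alpha,c}v)^{(i)}(0)\,\kappa_{c-1-i}(s),\qquad\kappa_b(s)=\oint x^be^{sx}F_\alpha(x,s)\,dx .
\]
This holds for small $s>0$, and by analyticity also for $s<0$. Now $(D_{\alpha,c}v_j)^{(i)}(0)=\binom ijD_{\alpha,c}^{(i-j)}(0)$, so Leibniz's rule gives
\begin{align}
h_\alpha(s)&=\sum_c\sum_{i<c}\partial_\eta^i\big[D_{\alpha,c}(\eta)\kappa_{c-1-i}(s+\eta)\big]_{\eta=0}\nonumber\\
&=\oint e^{sx}\sum_{j=1}^n\frac1{j!}\partial_\xi^j\partial_\eta^{j-1}\big[D_\alpha(x+\xi,\eta)F_\alpha(x,s+\eta)\big]_{\xi=\eta=0}\,dx.\label{eq:ha}
\end{align}
The second line uses $\sum_{i<c}x^{c-1-i}(x+\partial_\eta)^i=\sum_{j\ge1}\binom cjx^{c-j}\partial_\eta^{j-1}$.

{\bf Step 2: Summation over $\alpha$}. Set $(x_1,y_1)=(x+\xi,\eta)$ and $(x_2,y_2)=(x,s+\eta)$. By (\ref{eq:sym}), (\ref{eq:coh}) and Lemma~\ref{l:2},
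\[
\sum_\alpha\epsilon^{\deg P_\alpha}|P_\alpha(A)|^2D_\alpha(x_1,y_1)F_\alpha(x_2,y_2)=e^{\epsilon K}\,\Omega|_{H=\epsilon A,\,\tH=A^\dagger}
\]
as power series in $\epsilon$. Take $\xi,\eta$ small and $x$ on a large circle. The right side is then analytic in $|\epsilon|\le2$, so the series converges uniformly at $\epsilon=1$. Hence $h$ is given by (\ref{eq:ha}) with $D_\alpha F_\alpha$ replaced by $\Omega$ at $H=A$, $\tH=A^\dagger$.

{\bf Step 3: Integration by parts}. We have
\[
sH(t-y_1)^{-1}(t-y_2)^{-1}\tH=X_{y_2}-X_{y_1}=S_1^{-1}-S_2^{-1}-\xi .
\]
Inserting this in (\ref{eq:Omega}),
\[
\Omega=\Big(1+\frac{\partial_x}s\Big)\frac{d_1}{d_2}+\frac\xi s\,\frac{d_1}{d_2}\Tr S_1S_2 .
\]
The first term integrates to zero against $e^{sx}$. The second gives our result.

\begin{theorem}\label{th:erg}
Let $X_y=R^{-1}+A(T^{-1}-y)^{-1}A^\dagger$. For all $G_0$ and all positive definite $R,T$, the ergodic capacity is given by (\ref{eq:frul}), where for $s<0$
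\begin{equation}\label{eq:h}
h(s)=\frac1s\sum_{j=0}^{n-1}\frac{\partial_\xi^j\partial_\eta^j}{j!}\left[\frac{\psi(\eta)}{\psi(s+\eta)}\oint e^{sx}\,
\frac{\Tr\big[\adj(x+\xi-X_\eta)\adj(x-X_{s+\eta})\big]}{\det(x-X_{s+\eta})^2}\,dx\right]_{\xi=\eta=0}.
\end{equation}
The contour encloses the eigenvalues of $X_s$, so $h(s)$ is a finite sum of residues.
\end{theorem}

\subsection{Example}

For $n=1$, (\ref{eq:h}) reduces to $e^{sX_s}/\det(1-sT)$, the classical transform of a non-central quadratic form. For $n=2$, its expansion at $s=0$ gives
\begin{align*}
E\Tr X&=\Tr X_0+2\Tr T,\\
E\Tr X^2&=\Tr X_0^2+2\Tr T\Tr X_0+4\Tr AT^2A^\dagger+2(\Tr T)^2+4\Tr T^2,
\end{align*}
in agreement with Wick's theorem.

\section{Complexity of the Moment Generating Function}\label{sec:hard}

We now ask when (\ref{eq:main}) can be replaced by an efficiently computable formula. The input consists of $G_0,R,T$, of any size and with entries in $\mathbb Q(\ii)$. Integer parameters are given in unary. Hardness refers to polynomial-time Turing reductions.

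\begin{theorem}\label{th:hard}
The complexity of computing the rational number $g(k)$, for $k$ a positive integer, is as follows.
\begin{center}
\begin{tabular}{l|ccc}
&$G_0=0$&rank $G_0\le L$, for any fixed $L\ge1$&any $G_0$\\\hline
$R$ and $T$ scalar&polynomial&polynomial&polynomial\\
$R$ or $T$ scalar&polynomial&polynomial&$\#\mathrm P$-hard\\
any $R$ and $T$&polynomial&$\#\mathrm P$-hard&$\#\mathrm P$-hard
\end{tabular}
\end{center}
In the hard cases it is also $\#\mathrm P$-hard to compute the characteristic function $g(\ii\omega)$ within $2^{-b}$, given integers $\omega$ and $b$.
\end{theorem}

The polynomial cases are proved in Appendix~\ref{app:4}. For the hard cases we reduce from counting perfect matchings in a bipartite graph, which is $\#\mathrm P$-hard \cite{Val}. We need one more lemma, proved in Appendix~\ref{app:3}.

\begin{lemma}[Prescribed Moments]\label{l:4}
Given rationals $\mu_{ab}$ for $0\le a,b\le J$, one can find in polynomial time monic rational polynomials $\phi,\theta$ of degree $O(J^2)$ such that $\int u^a\bar u^b\phi(u)\theta(\bar u)\,d\gamma=\mu_{ab}$.
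\end{lemma}

{\bf Step 1: Removing positivity}. Consider the polynomial
\[
\Phi(r,t,H,\tH)=E\big[d(0,0;H+W,\tH+W^\dagger)^k\big] .
\]
If $B_1,B_2$ are invertible and all entries lie in $\mathbb Q(\ii)$, the channel $B_1^{-1}(H+W)(B_2^\dagger)^{-1}$ is a valid input. For this channel
\[
\Phi(B_1B_1^\dagger,B_2B_2^\dagger,H,H^\dagger)=(-1)^{k(n+m)}|\det B_1\det B_2|^{2k}g(k).
\]
For a pair of matrices $(Z,\tilde Z)$ and real $\sigma$, put $Z_\sigma=\frac12[(1-\ii\sigma)Z+(1+\ii\sigma)\tilde Z^\dagger]$. The pair $(Z_\sigma,Z_\sigma^\dagger)$ is polynomial in $\sigma$, and its continuation to $\sigma=\ii$ is $(Z,\tilde Z)$.

Apply this to $(r,1)$, $(t,1)$ and $(H,\tH)$ to obtain $B_{1,\sigma}$, $B_{2,\sigma}$ and $H_\sigma$. The first two are invertible except at $n+m$ or fewer real values of $\sigma$. Interpolation in $\sigma$ thus evaluates $\Phi$ at arbitrary arguments over $\mathbb Q(\ii)$ from polynomially many values of $g(k)$. If $\tH=H^\dagger$ has rank one, every channel used has a rank-one mean. If $t=1$, every channel used has $T=1$.

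{\bf Step 2: A rank-one mean}. Let $r=\diag(\Lambda,2\Lambda,\dots,N\Lambda)\oplus r'$ and $t=(0)\oplus t'$, where $r',t'$ are the companion matrices of monic polynomials $\phi,\theta$. Let $A_{i1}=1$ for $i\le N$, with all other entries zero. Put
\[
\chi_0(x)=\prod_{i\le N}(x-i\Lambda),\qquad\chi_i(x)=\chi_0(x)/(x-i\Lambda).
\]
On polynomials in $H_{11},\dots,H_{N1}$ alone, all other derivatives vanish. Hence the monomial $\prod_iH_{i1}^{\nu_i}$ is an eigenvector of $D(x,y)$ with eigenvalue $\phi(x)\theta(y)D_\nu(x,y)$, where
\[
D_\nu(x,y)=\chi_0(x)y+\sum_i\nu_i\chi_i(x).
\]
Let all $x_l\to0$ in (\ref{eq:l1}) and read off the symbol from (\ref{eq:sym}). This gives
\[
\Phi(r,t,A,A^\dagger)\prod_{j<k}j!=E_\nu\det\Big[\int u^a\bar u^bD_\nu(u,\bar u)\phi(u)\theta(\bar u)\,d\gamma\Big]_{a,b=0}^{k-1},
\]
where the $\nu_i$ are independent Poisson variables of mean one.

Let $U,V$ be rational $k\times k$ matrices, $\mathbf 1$ the all-ones vector and $e_l$ the unit vectors. Apply Lemma~\ref{l:4} with $J=k+N$ and $\mu_{ab}=\mathbf 1^TU^aV^be_1$. The right side becomes
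\begin{equation}\label{eq:kry}
\det[\mathbf 1^TU^a]_{a<k}\cdot\det[V^be_1]_{b<k}\cdot\Psi,\qquad\Psi=E_\nu\det\Big(\chi_0(U)V+\sum_i\nu_i\chi_i(U)\Big).
\end{equation}

{\bf Step 3: Counting matchings}. Take a bipartite graph with $N$ edges and $N_0$ vertices on each side. Let $C_1,C_2$ be the $N_0\times N$ incidence matrices of the two sides, and let $B=C_2^TC_1$. For a set $S$ of $N_0$ edges, the principal minor $\det B_S$ is $\pm1$ if $S$ is a perfect matching and $0$ otherwise. Choose $k=2N$ and
\[
U=\diag(i\Lambda+1)_{i\le N}\oplus\diag(i\Lambda-1)_{i\le N},\qquad V=\big[(\tau B-1)\oplus(1-\tau B)\big]+\epsilon\sum_{l<k}e_{l+1}e_l^T .
\]
Then the product in (\ref{eq:kry}) is a polynomial in $(\Lambda,\tau,\epsilon)$ of degree $O(N^2)$. Steps 1 and 2 evaluate it at integer points, so we can interpolate it. Its first factor is a nonzero Vandermonde polynomial, and its second is monic in $\epsilon$. Both are known, and dividing by them yields $\Psi$.

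At $x=i\Lambda\pm1$ we have $\chi_0=\pm\chi_i$. Here $\chi_i$ has leading term $c_i\Lambda^{N-1}$, with $c_i=\prod_{j\ne i}(i-j)$, while the other $\chi_j$, $j\ge1$, have lower degree. The coefficient of $\Lambda^{k(N-1)}$ in $\Psi|_{\epsilon=0}$ is therefore $\prod_ic_i^2$ times
\[
E_\nu\big[\det\big(\tau B+\diag(\nu_i-1)\big)^2\big]=\sum_S\tau^{2|S|}(\det B_S)^2 .
\]
This equality holds because the $\nu_i-1$ are independent with mean zero and variance one. The coefficient of $\tau^{2N_0}$ is the number of perfect matchings. (Encodings by squared minors are familiar from work on mixed discriminants \cite{Gur}.) This proves hardness for a rank-one mean.

{\bf Step 4: Correlations at one end}. We claim that $(-1)^{mk}\Phi(r,t,H,\tH)$ is the coefficient of $\beta^{mk}$ in
\[
\Phi\left(r\oplus\beta1_m,\ 1_m,\ \begin{pmatrix}H\\\beta(t-1)\end{pmatrix},\ \begin{pmatrix}\tH&1_m\end{pmatrix}\right).
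\]
To see this, divide the $m$ new rows of the determinant by $\beta$, let $\beta\to\infty$, and eliminate these rows by a Schur complement. What remains is $(-1)^m$ times the original determinant, with $t$ replaced by $t+W'^\dagger(t-1)$. Here $W'$ is the Gaussian matrix of the new rows. Only the conjugates of its entries occur, so averaging sets $W'=0$. This proves the claim. Together with Steps 1--3, it proves hardness for $T=1$.

{\bf Step 5: The characteristic function}. Scaling $G$ by a rational $\sqrt\rho$ preserves each case of the theorem. For $\operatorname{Re}z\le0$, Taylor's formula gives
\[
\Big|E\det(1+\rho GG^\dagger)^z-\sum_{l\le kn}a_l(z)\rho^l\Big|\le\big(\rho(|z|+kn+1)\big)^{kn+1}E(\Tr GG^\dagger)^{kn+1}.
\]
By Wick's theorem, $l!\,a_l$ is an integer polynomial of degree at most $l$ in $z$, and at most $2l$ in the input entries and their conjugates. For $\omega=0,\dots,kn$, the numbers $a_l(\ii\omega)$ thus have a known common denominator. This denominator, their moduli and the constant in the remainder are all at most exponential in a polynomial of the input size.

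Take $\rho=4^{-b'}$ with $b'$ polynomially large. One evaluation to accuracy $\rho^{kn+1}$ then determines all the $a_l(\ii\omega)$ by successive rounding. Interpolation in $z$ gives $a_l(k)$, and $g(k)=\sum_{l\le kn}a_l(k)$. This completes the hard cases.

\section{Conclusion}

We have extended the moment generating function and the ergodic capacity of \cite{SMM} from zero-mean channels to correlated Rician channels with any mean. The generating function is a positive mixture of determinants with a Poisson tail, and the ergodic capacity is a single integral. Unless $\mathrm{FP}=\#\mathrm P$, no formula for the generating function can be evaluated to high precision in polynomial time for all such channels. This is a worst-case statement, and it does not affect approximations of modest accuracy. It would be useful to have formulas like (\ref{eq:h}) for the variance and other moments of fixed order, which we have obtained only through the series (\ref{eq:main}).

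\appendices

\section{Proof of Lemma~\ref{l:1}}\label{app:1}

The proof combines a duality for characteristic polynomials, of the kind in \cite{Des}, with Gaussian integrals over triangular matrices, as in \cite{EP}.

\begin{IEEEproof}
Let $M^{(l)}$, for $l\le k$, be copies of $M(0,0)$ with separate variables $H^{(l)},\tH^{(l)}$. Let $\Pi_1,\Pi_2$ project onto the first $n$ and the last $m$ coordinates. For $k\times k$ matrices $U,V$ put
\[
\Xi(U,V)=\det\Big(\bigoplus_lM^{(l)}+U\otimes\Pi_1+V\otimes\Pi_2\Big).
\]
The determinant of a generic matrix satisfies $\partial_{ab}\partial_{ce}\det=-\partial_{ae}\partial_{cb}\det$. Hence
\[
\sum_{i,j}\frac{\partial^2\,\Xi}{\partial H^{(l)}_{ij}\,\partial\tH^{(l')}_{ji}}=\frac{\partial^2\,\Xi}{\partial U_{ll'}\,\partial V_{l'l}} .
\]
These operators have constant coefficients, so we may sum them over any set of pairs $(l,l')$ and exponentiate. We then take $U=x$ and $V=y$ diagonal and set all copies equal to $(H,\tH)$. The set of all pairs gives, by Wick's theorem, the first identity below. The set of pairs $l<l'$ gives, by (\ref{eq:prod}), the second:
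\begin{align}
E\prod_ld(x_l,0;H+W,\tH+W^\dagger)&=E\,\Xi(x+Q,Q^\dagger),\label{eq:dual}\\
D(x_k,y_k)\cdots D(x_1,y_1)&=\Op\big[E\,\Xi(x+Z,y+Z^\dagger)\big].\label{eq:triang}
\end{align}
Here $Q$ is a full and $Z$ a strictly upper triangular $k\times k$ matrix, with independent entries of law $\gamma$. Once the copies are equal, $\Xi$ is invariant under simultaneous conjugation of $U$ and $V$.

Take $k=2$ and $y=\bar x$. By Schur's theorem and the invariance of the Frobenius norm, $x+Z$ is unitarily equivalent to the same matrix with $x_1,x_2$ exchanged. So $D(x_1,\bar x_1)$ and $D(x_2,\bar x_2)$ commute. This is a polynomial identity in $x_l,\bar x_l$, and hence it holds for independent $x_l,y_l$.

Gaussian integration by parts turns the right side of (\ref{eq:dual}) into $E[e^{\Tr xQ^\dagger}\Xi(Q,Q^\dagger)]$. We now use two standard facts.

First \cite{Mehta}, $Q$ has the law of $O(u+Z)O^\dagger$ with $O,u,Z$ independent. Here $O$ is Haar unitary, and $u$ is diagonal with law $|\Delta(u)|^2\prod_jd\gamma(u_j)/\prod_{j=1}^kj!$.

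Second, the character expansion \cite[Sec.~IV-B]{SMM} gives
\[
E\,e^{\Tr xOYO^\dagger}=\prod_{j<k}j!\ \frac{\det[e^{x_iy_j}]}{\Delta(x)\Delta(y)}
\]
for any complex matrix $Y$ with eigenvalues $y_j$.

Together with (\ref{eq:triang}), these show that the left side of (\ref{eq:l1}) equals
\[
\frac1{k!\,\Delta(x)}\int\Delta(u)\det[e^{x_i\bar u_j}]\prod_jD(u_j,\bar u_j)\,d\gamma(u_j).
\]
The factors commute, so Andr\'eief's identity applies and gives (\ref{eq:l1}).
\end{IEEEproof}

\section{Proofs of Lemmas~\ref{l:2} and~\ref{l:3}}\label{app:2}

\begin{IEEEproof}[Proof of Lemma~\ref{l:2}]
The operator $d_1(H,\tH+\partial_{H'}^T)$ in (\ref{eq:prod}) is a combination of minors of $\partial_{H'}$. For a generic matrix $M$ with inverse $Y$,
\[
\partial_{ab}\partial_{ce}(\det M)^{-1}=(Y_{ba}Y_{ec}+Y_{bc}Y_{ea})/\det M ,
\]
which is symmetric in $b$ and $e$. So all minors of order two or more annihilate $1/d_2$. The terms of order zero and one give
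\[
\Omega=\frac{d_1}{d_2}\Big(1+\Tr\big[(M_1^{-1})_{12}(M_2^{-1})_{21}\big]\Big),\qquad M_i=M(x_i,y_i).
\]
The off-diagonal blocks here are $(M_1^{-1})_{12}=S_1H(t-y_1)^{-1}$ and $(M_2^{-1})_{21}=-(t-y_2)^{-1}\tH S_2$. This proves (\ref{eq:Omega}).

Now take $y_1=y_2=y$, $x_1=x+\xi$ and $x_2=x$. Write $f=d_1/d_2=\sum_{j=0}^nf_j\xi^j$, where $f_0=1$. Since $S_2-S_1=\xi S_1S_2$, we have
\[
\partial_yf=\xi f\Tr[S_1S_2H(t-y)^{-2}\tH].
\]
Thus $\Omega=f-\partial_yf/\xi$, whose coefficient of $\xi^j$ is $\Omega_j=f_j-\partial_yf_{j+1}$. The left side of (\ref{eq:inv}) has the symbol $\sum_j\partial_y^j\Omega_j$, which telescopes to $f_0=1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{l:3}]
For real $x,y$ the function $d(x,y;H,H^\dagger)$ is real. So the $D(x,y)$ are Hermitian on each finite-dimensional space of homogeneous polynomials. By Lemma~\ref{l:1} they have a common orthonormal eigenbasis $P_\alpha$.

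For $\alpha\ne\beta$, (\ref{eq:inv}) shows that the rational function $f=\langle P_\alpha,FP_\beta\rangle$ satisfies $\sum_c(x+\partial_y)^c[D_{\alpha,c}f]=0$. If $f$ had a leading term $x^af_0(y)\ne0$ at $x=\infty$, this sum would have the leading term $x^{n+a}\psi(y)f_0(y)\ne0$. Hence $f=0$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{l:4}}\label{app:3}

\begin{IEEEproof}
Take $\phi(u)=\sum_{j=1}^{J+1}u^{l_j}$ with $l_j=(2J+1)j$. We claim that the polynomials $\partial^b(u^a\phi)$, for $0\le a,b\le J$, are linearly independent.

Suppose $\sum c_{ab}\partial^b(u^a\phi)=0$. Each operator changes exponents by at most $J$, so the relation holds for every $u^{l_j}$ separately. For fixed $\delta=a-b$, the polynomial
\[
l\mapsto\sum_bc_{b+\delta,b}\,(l+\delta+1)\cdots(l+\delta+b)
\]
has degree at most $J$ and vanishes at the $J+1$ points $l_j$, so it is zero. The products in it have distinct degrees. Hence all $c_{ab}=0$.

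The required integral equals $\theta(\partial)\partial^b(u^a\phi)$ at $u=0$. As $\theta$ ranges over degrees at most $\deg\phi+J$, the map $f\mapsto\theta(\partial)f(0)$ ranges over all linear functionals on polynomials of that degree. So a linear system of polynomial size gives $\theta$. Adding $y^{\deg\phi+J+1}$ makes $\theta(y)$ monic and changes none of the integrals.
\end{IEEEproof}

\section{The Polynomial Cases of Theorem~\ref{th:hard}}\label{app:4}

\subsubsection{Zero mean}
Take $n\le m$. Then $g(k)=(\det R)^k\det[u_j^{(k+i-1)}(0)]$, where $u_j(s)=\frac{\psi(0)}{\psi(s)}\oint x^{n-j}e^{sx}dx/\chi(x)$. The entries follow from expanding $1/\psi$ at zero and $1/\chi$ at infinity.

\subsubsection{No correlations}
Write $G=\sqrt\rho\,(A+W)$ with $n\le m$, and let $\theta_i$ be the eigenvalues of $AA^\dagger$. The eigenvalues of $GG^\dagger/\rho$ have the density $\Delta(\lambda)\det[f(\lambda_j;\theta_i)]/(n!\Delta(\theta))$ \cite{KA,SMM}, where
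\[
f(\lambda;\theta)=e^{-\lambda-\theta}\sum_p\frac{\theta^p\lambda^{m-n+p}}{p!\,(m-n+p)!}.
\]
The $l$th moment of $f$ is the Laguerre polynomial $l!L_l^{(m-n)}(-\theta)$. Thus $g(k)=\det[p_j(\theta_i)]/\Delta(\theta)$, with explicit polynomials $p_j(\theta)=\int\lambda^{j-1}(1+\rho\lambda)^kf\,d\lambda$. This ratio is the determinant of the coefficients of the $p_j$ reduced modulo $\det(\theta-AA^\dagger)$. By continuity the same holds for repeated $\theta_i$.

\subsubsection{Bounded rank, correlations at one end}
We reduce to zero mean by a Laplace transform argument of a kind going back to \cite{Herz}. We may assume $T=1$ and $G_0G_0^\dagger=BCB^\dagger$ over $\mathbb Q(\ii)$, with $C$ of size $L\le m$. For $V=B^\dagger Y(1+RY)^{-1}B$,
\[
E\,e^{-\Tr YGG^\dagger}=\det(1+RY)^{-m}e^{-\Tr CV}.
\]
The zero-mean channel with correlation matrix $R+BZB^\dagger$ has the same transform, with $\det(1+ZV)^{-m}$ in place of $e^{-\Tr CV}$.

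Expand both factors in characters of $GL(L)$. By the Cauchy identity, every polynomial character has a nonzero coefficient in $\det(1+ZV)^{-m}$, because $L\le m$. The matrix elements of these representations form a basis of the polynomials in $Z$. So there is a linear functional $\ell$ on these polynomials with $\ell[\det(1+ZV)^{-m}]=e^{-\Tr CV}$ through degree $kn$ in $V$. For any such $\ell$, comparing Taylor coefficients in $Y$ gives
\[
g(k;G_0,R)=\ell\big[g(k;0,R+BZB^\dagger)\big].
\]
The argument of $\ell$ has degree at most $kn$ in $L^2$ variables. For fixed $L$ it can be interpolated from polynomially many positive definite $Z$, and $\ell$ is found from a linear system of polynomial size.

\end{document}
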